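# A sharp bond-angle threshold between crystalline and amorphous ground states of two-dimensional silica

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of two-dimensional silica show crystalline domains that grow on cooling, which has cast doubt on the existence of an amorphous ground state. We settle this question for a binary pair potential with sticky Si–O bonds, in the regime of nearly straight oxygen bridges. The hard cores impose a minimum O–Si–O angle $\theta$ and a maximum bending $\delta$ of the bridges. For $\theta>108^\circ+\delta$, we prove that every ground state has honeycomb topology and long-range sixfold order. We also bound the growth of the orientational correlation length as broken bonds disappear. For $\theta<108^\circ+\delta$ and $0<\delta\le0.5^\circ$, we construct fully bonded ground states that are isotropic, have no Bragg peaks and carry a positive configurational entropy. Their crystalline domains can be arbitrarily large.

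## I. Introduction

The continuous random network of Zachariasen [1] assumes that well-defined local units can be fully connected without long-range order. Silica bilayers, whose rings can be imaged directly [2], offer an unusually direct test of this idea. Their in-plane structure is well described by the planar pair potential of Roy, Heyde and Heuer (RHH) [3].

Roy and Heuer [4] found a low-energy cutoff in the energy landscape of this model, which suggests an amorphous ground state. Dirindin and Coslovich [5] refitted the potential and equilibrated the resulting RHH-II liquid at lower temperatures. They observed transient crystalline domains and an orientational correlation length $\xi\sim1/T$ reaching about one nanometer. On this basis they questioned the amorphous ground state, and suggested that glass structure may be different in two dimensions. Sadjadi *et al.* [6] had instead found the crystallites in experimental images to be compatible with a random network. Data on finite length scales cannot decide whether local order must eventually become long-ranged.

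Bond flexibility is known to matter. Simulations and mean-field arguments show that flexible bonds stabilize disordered networks of patchy particles in three [7] and two dimensions [8]. Reference [8], which relates this to the strain of non-hexagonal rings, is the closest physical precedent for our work. The same pentagon obstruction gives the critical angle of $72^\circ$ for triangular meshes [9].

Rigorous results treat order and disorder separately. Honeycomb crystallization has been proved for three-body potentials [10] and ionic dimers [11], and orientational order for models with an underlying lattice [12]. Statistical isotropy occurs in the pinwheel tiling [13], and disordered ground states have been studied for stealthy potentials [14] and disk packings [15]. Positive entropy at fixed connectivity was recently obtained for tilings with variable edge lengths [16]. We know of no earlier proof that locates the boundary between crystalline and amorphous ground states of a network former.

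In this work, we locate this boundary for a hard-core version of planar silica, with no assumption on the network topology. A simple angle count shows when pentagons are forbidden. We prove that their absence forces long-range orientational order. We then prove the less obvious converse: when the bridges are nearly straight, amorphous ground states appear as soon as a single pentagon fits.

## II. Methods

### A. Model and ground states

We consider Si and O particles in the plane, in the ratio $2:3$ of the projected bilayer [3]. Unlike particles interact through a sticky potential [17], and like particles through hard cores:

$$
u_{\rm SiO}(r)=\begin{cases}\infty,&r<1,\\-\epsilon,&r=1,\\0,&r>1,\end{cases}
\qquad
\sigma_{\rm OO}=2\sin\frac\theta2,\qquad \sigma_{\rm SiSi}=2\cos\frac\delta2 .
\tag{1}
$$

We take $90^\circ<\theta\le120^\circ$ and $0<\delta<60^\circ$. The hard cores keep O–Si–O angles at least $\theta$ and Si–O–Si angles at least $180^\circ-\delta$. A silicon therefore has at most three bonds and an oxygen at most two. We call an atom *saturated* if it has the maximum number.

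A *state* is a translation-invariant distribution of allowed configurations with silicon density $\rho>0$. Its energy is minimal exactly when all atoms are saturated, as in the honeycomb crystal. We then call it a *ground state*.

Two silicons that share an oxygen form a *link*. A link has length between $\sigma_{\rm SiSi}$ and 2, and makes an angle of at most $\delta/2$ with each of its two bonds. The *rings* are the faces of the graph of links.

### B. Measures of order

We identify the plane with $\mathbb C$ and denote by $\phi_e$ the direction of link $e$. Let $N_r(x)$ count the links with midpoint within distance $r$ of $x$, and let $S_r(x)=\sum e^{6i\phi_e}$ be the sum over these links. We use

$$
m_6=\lim_{r\to\infty}\frac{S_r}{N_r},\qquad
\chi_6(r)=\frac{\langle|S_r|^2\rangle}{\langle N_r\rangle}.
\tag{2}
$$

In an ergodic ground state $m_6$ is a constant, and $m_6\neq0$ means long-range order. If the sixfold correlation function is bounded by $Ke^{-r/\xi}$, then $\chi_6\le C(1+K\xi^2)$. Here and below, $C$ and $c$ are positive constants whose values may change from line to line.

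We call a state *amorphous* if it is rotation invariant and mixing, meaning that bounded local observables become uncorrelated at large separation. Such a state has no Bragg peaks away from the origin and no long-range bond-orientational order of any symmetry.

## III. Results: crystalline order above the threshold

In this section we prove the following statement.

**Theorem 1.** *Let $\theta>108^\circ+\delta$.*

*(a) In every ergodic ground state, all rings are hexagons and $|m_6|\ge0.1$.*

*(b) There are constants $c,r_0>0$ such that any state with $q$ unsaturated atoms per silicon satisfies $\chi_6(r)\ge cr^2$ for $r_0\le r\le c\,q^{-1/2}$.*

The hypothesis implies $\delta<12^\circ$, and includes rigid SiO$_3$ units ($\theta=120^\circ$). We first control the ring statistics (Sec. III A) and the ring areas (Sec. III B). We then convert the area bound into orientational order (Sec. III C).

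### A. Ring statistics

Links cannot cross. Two crossing links would be the diagonals of a convex quadrilateral. One of its angles is at least $90^\circ$, so one diagonal would be at least $\sqrt2\,\sigma_{\rm SiSi}>2$.

The angle between consecutive links at a silicon is at least $\theta-\delta>108^\circ$. If the silicon has three links, the angle is also at most $360^\circ-2\theta+\delta<144^\circ-\delta$. The boundary of a bounded face turns by less than $72^\circ$ at each corner, so the face has $n_f\ge6$ sides.

Restrict the graph to a large disk, where it has $V$ vertices, $E$ links and $F\ge E-V$ bounded faces. If the unbounded face has $n_\infty$ sides, then

$$
n_\infty+\sum_f(n_f-6)=2E-6F\le2\sum_v(3-\deg v).
\tag{3}
$$

Only unsaturated atoms and the edge of the disk contribute to the right-hand side. At most seven times the left-hand side counts the corners of non-hexagonal faces, because $n\le7(n-6)$ for $n\ge7$.

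Call a silicon *regular* if it lies on three hexagons whose vertices all have three links. Averaging Eq. (3) and letting the disk grow shows that the fraction of irregular silicons is at most $Cq$. In a ground state there are almost surely none. The plane is then tiled by convex hexagons with the topology of the honeycomb.

### B. Ring areas

Until the end of Sec. III we measure lengths in units of the maximum link length. Consider a hexagon around a regular silicon, with counterclockwise edge vectors $e_k$ and interior angles $120^\circ+t_k$. Let $A$ be its area and $A_0=3\sqrt3/2$ the area of the regular unit hexagon.

We use the finite Fourier series of the polygon [18], $e_k=\sum_{m=1}^5\hat e_m\zeta^{mk}$ with $\zeta=e^{i\pi/3}$. With an overbar denoting the average over $k$,

$$
\begin{aligned}
A/A_0&=|\hat e_1|^2+\tfrac13|\hat e_2|^2-\tfrac13|\hat e_4|^2-|\hat e_5|^2,\\
D\equiv\overline{|e_{k+1}-\zeta e_k|^2}&=|\hat e_2|^2+3|\hat e_3|^2+4|\hat e_4|^2+3|\hat e_5|^2 .
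\end{aligned}
$$

Since $\overline{|e_k|^2}=\sum_m|\hat e_m|^2$, comparing coefficients gives

$$
A/A_0\ge\overline{|e_k|^2}-\tfrac23D .
\tag{4}
$$

The side lengths lie in $[\cos(\delta/2),1]$, so $D\le[1-\cos(\delta/2)]^2+\overline{t_k^2}$. In radians, the $t_k$ lie between $-\pi/15$ and $2\pi/15-\delta$. They have zero mean, which gives $\overline{t_k^2}\le(\pi/15)(2\pi/15-\delta)$. Therefore

$$
\frac A{A_0}\ge1-\frac{4\pi^2}{675}+\frac{2\pi}{45}\delta-\frac{\delta^2}4-\frac{\delta^4}{96}
\ge1-\frac{4\pi^2}{675}>\cos^2 14^\circ .
\tag{5}
$$

The last two numbers are $0.94151\ldots$ and $0.94147\ldots$

### C. Orientational order and correlation length

A patch of hexagons that is nearly as large as possible cannot contain much rotational disorder. Our argument uses the fact that area is a boundary term, as in Ref. [12].

**Lemma 1.** *There are $\kappa,R_0>0$ with the following property. If $R\ge R_0$ and all silicons within distance $2R$ of a given silicon are regular, then $|S_{\kappa R}(x)|>0.1\,N_{\kappa R}(x)$ at some point $x$ within distance $R$ of it.*

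*Proof.* The disk is simply connected and tiled by hexagons, so it contains a block of $n\times n$ honeycomb cells with $n\ge cR$. Let $X(p)$ be the position of the site whose position in the ideal unit honeycomb is $p$. Let $b_e$ and $\hat b_e$ be the actual and ideal link vectors, oriented from one sublattice to the other.

Suppose first that $X$ differs from an affine map $zp+z'p^*+\text{const}$ by at most $\gamma n$ on the block. The total area depends only on the boundary sites. So does $\sum_eb_e\hat b_e^*$, because the three $\hat b_e$ at an interior site sum to zero. Replacing $X$ by the affine map and averaging over the block, we obtain

$$
\langle A\rangle/A_0=|z|^2-|z'|^2+O(\gamma+n^{-1}),\qquad
w\equiv\langle b_e\hat b_e^*\rangle=z+O(\gamma+n^{-1}).
$$

Equation (5) then gives $|w|\ge\cos14^\circ-O(\gamma+n^{-1})$.

Write $b_e\hat b_e^*=|b_e|e^{i(x_e+\arg w)}$. Define $h(s)=\cos(6\arccos s)$ for $s\ge\cos30^\circ$, and $h(s)=-1$ otherwise. The function $h$ is convex and nondecreasing, because $\cos30^\circ$ is the largest critical point of the sixth Chebyshev polynomial. Since $|b_e|\le1$, we have $\cos6x_e\ge h(|b_e|\cos x_e)$. All the $\hat b_e^6$ are equal, so Jensen's inequality gives

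$$
|\langle e^{6i\phi_e}\rangle|\ge\langle\cos6x_e\rangle\ge h(|w|)\ge0.104
\tag{6}
$$

for small $\gamma$ and large $n$. Here we used $\cos84^\circ=0.1045\ldots$

We next show that, for some $\kappa_1>0$, every large block contains a sub-block of side at least $\kappa_1n$ that satisfies Eq. (6). Otherwise there are blocks of sides $n_k\to\infty$ with no such sub-block of side at least $n_k/k$. The maps $p\mapsto X(n_kp)/n_k$ are uniformly Lipschitz. After translations, a subsequence converges uniformly, and by Rademacher's theorem the limit is differentiable at some interior point. A small rhombus around that point gives sub-blocks of fixed relative size on which $\gamma$ is as small as we wish. This is a contradiction.

Finally, integrate $S_r(x)$ and $N_r(x)$ over the region covered by the sub-block. Up to relative errors $O(r/\kappa_1n)$, the results are $\pi r^2$ times the corresponding sums over the sub-block. For $r=\kappa R$ with $\kappa$ small, Eq. (6) rules out $|S_r|\le0.1N_r$ holding everywhere. ∎

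*Proof of Theorem 1.* In an ergodic ground state, Lemma 1 applies for all large $R$. By the ergodic theorem, $S_{\kappa R}(x)/N_{\kappa R}(x)\to m_6$ uniformly for $|x|\le2R$. This proves (a).

For (b), put $R=r/\kappa$. Each irregular silicon is within distance $2R$ of at most $CR^2$ silicons. If $R\le cq^{-1/2}$, Lemma 1 therefore applies to at least half of all silicons.

Each of these has a point within distance $R$ where $|S_r|\ge cr^2$. Moving this point by $s$ changes $S_r$ by at most $Cr(s+1)$, so a bound of the same form holds on a disk of radius $cr$. Any given point lies in such a disk for at most $CR^2$ silicons. Hence $|S_r(0)|\ge cr^2$ with probability at least $c\rho$. Since $\langle N_r\rangle\le C\rho r^2$, part (b) follows. ∎

## IV. Results: amorphous ground states below the threshold

We now show that the condition of Theorem 1 cannot be relaxed.

**Theorem 2.** *Let $\theta<108^\circ+\min(\delta,0.5^\circ)$. Then the model has an amorphous ground state made of five-, six- and seven-membered rings, with positive configurational entropy. The fraction of hexagons can be chosen arbitrarily close to one.*

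Together, the two theorems give the exact threshold

$$
\theta_c=108^\circ+\delta\qquad(0<\delta\le0.5^\circ).
\tag{7}
$$

We build one dislocation with suitable angles (Sec. IV A) and match it to an undistorted lattice (Sec. IV B). We then use such dislocations to randomize the lattice orientation (Sec. IV C), and finally insert the oxygens (Sec. IV D). Until that last step, links have length close to 1.

### A. A dislocation with no angle below 108°

**Lemma 2.** *There is a tiling of the plane by convex polygons with unit sides, three at each vertex, made of one regular pentagon, one heptagon and otherwise hexagons. All angles outside the pentagon are at least $109^\circ$.*

*Proof.* We work with the dual triangulation, whose vertices are the rings. Take a lower half of the triangular lattice, with top row $P_k$ (row 0), and an upper half, with bottom row $H_k$ (row 1), where $k\in\mathbb Z$. Join them by the edges

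$$
P_kH_k\ \ (\text{all }k),\qquad H_kP_{k+1}\ \ (k\ge0),\qquad H_kP_{k-1}\ \ (k\le0).
$$

Then $P_0$ has degree five, $H_0$ has degree seven, and all other vertices have degree six.

We assign a direction to each dual edge, and take the corresponding link to be the perpendicular unit vector. A ring closes if the unit vectors along its outgoing dual edges sum to zero. Each of its angles is $180^\circ$ minus the angle between consecutive dual edges.

The edge $P_0H_0$ has direction $90^\circ$. Every other edge has a nominal direction $0^\circ$, $60^\circ$ or $120^\circ$, to which we add a deviation. Between the two halves, the nominal direction is $60^\circ$ for $P_kH_k$ with $k\ge1$, and $120^\circ$ for $P_{k+1}H_k$ with $k\ge0$. The left side is the mirror image under $k\to-k$.

As in de Bruijn's description of rhombus tilings [19], we keep the deviation constant along lattice lines. The lines may end or kink only at the four *core* rings $P_{-1},P_0,P_1,H_0$. Table I lists the deviations.

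**Table I.** Deviations of the dual edges. Mirror images have the opposite deviation.

| Nominal direction | Edges | Deviation |
|---|---|---|
| $0^\circ$ | rows other than 0 and 1 | $0$ |
| $0^\circ$ | edge $P_0P_1$ | $18^\circ$ |
| $0^\circ$ | row 0, right of $P_1$ | $16.5^\circ$ |
| $0^\circ$ | row 1, right of $H_0$ | $16^\circ$ |
| $60^\circ$ | ray below $P_1$ | $9^\circ-\alpha$ |
| $60^\circ$ | ray above $P_1$ | $9^\circ+\alpha$ |
| $60^\circ$ | lines through $P_k$, $k\ge2$ | $9^\circ$ |
| $60^\circ$ | ray above $H_0$ | $\tau$ |
| $120^\circ$ | ray below $P_0$ | $6^\circ$ |
| $120^\circ$ | ray below $P_1$ | $16^\circ+\beta$ |
| $120^\circ$ | edge $P_1H_0$ | $16^\circ-\beta$ |
| $120^\circ$ | lines through $P_k$, $k\ge2$ | $5.5^\circ$ |

Outside the core, opposite sides of each hexagon are parallel, so it closes. The directions at $P_0$ are $18^\circ$, $90^\circ$, $162^\circ$, $234^\circ$ and $306^\circ$, which give a regular pentagon.

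Writing $E(\varphi)=e^{i\varphi}$, the ring $P_1$ closes if

$$
\sin0.75^\circ\,E(17.25^\circ)=\sin\alpha\,E(69^\circ)-\sin\beta\,E(136^\circ).
$$

The solution is

$$
\sin\alpha=\sin0.75^\circ\,\frac{\sin61.25^\circ}{\sin67^\circ},\qquad
\sin\beta=\sin0.75^\circ\,\frac{\sin51.75^\circ}{\sin67^\circ},
\tag{8}
$$

so $0<\alpha,\beta<0.75^\circ$. The ring $P_{-1}$ closes by symmetry.

At $H_0$ the horizontal components cancel by symmetry. The vertical components cancel if

$$
\sin(60^\circ+\tau)=\tfrac12+\sin(44^\circ+\beta)-\sin16^\circ .
\tag{9}
$$

The right-hand side lies between $0.919$ and $0.929$, so there is a solution with $6^\circ<\tau<9^\circ$.

Appendix A checks that all dual angles are at most $71^\circ$, apart from the five angles of $72^\circ$ at $P_0$. The three angles of a dual triangle sum to $180^\circ$, so they are all positive. Each ring is therefore a convex polygon, and the ring angles at each vertex sum to $360^\circ$. Gluing the rings gives a complete, simply connected flat surface, which is the Euclidean plane. ∎

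### B. Matching the core to an undistorted lattice

The network of Lemma 2 is strained out to infinity. We remove the strain by an interpolation that is slow on a logarithmic scale, a device familiar from John's work on rotation and strain [20].

Let $\mathcal H$ be the unit honeycomb whose hexagons are centered on $\Lambda=\sqrt3(\mathbb Z+\zeta\mathbb Z)$. Suppose a map into $\mathbb C/\Lambda$ is locally close to a rigid motion, in Lipschitz norm. Its *pull-back* is the preimage of $\mathcal H$ with the links straightened, which is a network of nearly regular hexagons. Far from the origin, the usual Volterra dislocation with Burgers vector $B\in\Lambda$ is the pull-back under

$$
U_B(y)=y+\frac B{2\pi}\arg y .
\tag{10}
$$

**Lemma 3.** *For every $\eta>0$, the tiling of Lemma 2 can be deformed to coincide with the pull-back under $U_{\sqrt3}$ outside some disk. The pentagon is unchanged, all sides are within $\eta$ of 1, and all other angles are at least $109^\circ-\eta$.*

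*Proof.* Multiply all deviations by $1-t$, with $0\le t\le1$. The rings outside the core still close. Their dual angles interpolate linearly toward $60^\circ$, so they remain at most $71^\circ$.

Let $\Xi_t(v)$ be the sum of the link vectors along a path outside the core, from a fixed vertex to $v$. It increases by a vector $B_t$ on going once counterclockwise around the core. We have $B_0=0$ by Lemma 2. Summing the nominal directions that leave the core gives

$$
B_1=i\,[E(0^\circ)+E(180^\circ)+E(240^\circ)+E(300^\circ)]=\sqrt3 .
$$

At $t=1$ all hexagons outside the core are regular. We choose the position of the fixed vertex so that $\Xi_1$ takes values in $\mathcal H$.

For $v$ far from the core, the equation $U_{B_1}(y)=\Xi_1(v)$ has a solution $y(v)$ by the contraction principle. Both sides increase by $B_1$ around the core, so $y(v)$ is single valued. These points are the vertices of the Volterra network. Put $r=|y(v)|$ and

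$$
Z_t(v)=\Xi_t(v)-\frac{B_t}{2\pi}\arg y(v).
$$

The function $Z_t$ is single valued, $Z_0$ is the tiling of Lemma 2, and $Z_1=y$. The link vectors of $Z_t$ differ from those of $\Xi_t$ by $O(1/r)$. Moreover $|\partial_tZ_t|\le Cr$, because $v$ is reached by a path of $O(r)$ links.

Now let $t$ depend on position. We set $t=0$ for $r\le R_1$, $t=1$ for $r\ge R_1^2$, and $t=\log(r/R_1)/\log R_1$ in between. Across one link, $t$ changes by $O(1/(r\log R_1))$. The positions $Z_{t(v)}(v)$ thus reproduce the link vectors of $\Xi_t$, at the local value of $t$, up to errors $O(1/\log R_1)$.

For large $R_1$ the stated bounds hold. The gluing argument of Lemma 2 shows that the rings again tile the plane. ∎

Rotations by multiples of $60^\circ$ give a core for each of the six shortest vectors $B\in\Lambda$. Each matches the pull-back under $U_B+k_B$ outside a radius $R_*$, for some constant $k_B$.

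### C. Random networks

Fix $\ell\gg R_*$. Appendix B constructs two independent, mixing random objects:

1. An isotropic point set $\{x_i\}$ whose Delaunay triangles have sides at least $\ell$ and circumradii at most $\ell$.
2. An angle field $\Theta(x)$, defined modulo $2\pi$, with Lipschitz constant $\ell^{-2}$. Its law is invariant under translations, rotations and the addition of constants.

We give the points independent uniform labels, which we use to orient edges and order vertices. Constants in this subsection do not depend on $\ell$.

Attach to $x_i$ the rigid motion $U_i(x)=e^{-i\Theta(x_i)}(x-x_i)$. For neighboring points, the gradient of $U_j-U_i$ is at most $2/\ell$. Choose $n_{ij}\in\Lambda$ to minimize $|U_j-U_i+n_{ij}|$ at the midpoint of their edge. This quantity is then bounded by $C$ along the whole edge.

At the point $x=(1-\lambda)x_i+\lambda x_j$, define

$$
U=U_i+\lambda\,(U_j-U_i+n_{ij})\pmod\Lambda .
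\tag{11}
$$

This gives a continuous map on the union of the Delaunay edges.

Consider a triangle with first vertex $x_i$. On its boundary, $U-U_i$ has Lipschitz constant $C/\ell$. Its total counterclockwise increment is therefore a lattice vector of length at most $C$. By a fixed rule, write this vector as a sum of boundedly many shortest vectors $B_\mu$. Toss a fair coin, and on heads append the pair $\pm\sqrt3$.

Place points $y_\mu$ at fixed barycentric coordinates, at distance at least $c\ell$ from each other and from the boundary. Inside the triangle, we look for $U$ in the form

$$
U(x)=U_i(x)+\sum_\mu\frac{B_\mu}{2\pi}\arg\!\big[e^{-i\Theta(x_i)}(x-y_\mu)\big]+f(x).
\tag{12}
$$

Equation (11) prescribes $f$ on the boundary, where it is single valued by the choice of the $B_\mu$. On a disk of radius $c\ell/3$ around each $y_\mu$, we prescribe $f$ by requiring

$$
U(x)=U_{B_\mu}\!\big(e^{-i\Theta(x_i)}(x-y_\mu)\big)+k_{B_\mu}\pmod\Lambda .
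$$

On each of these pieces $f$ has Lipschitz constant $C/\ell$. Adding a lattice vector on each piece makes $|f|\le C$. The pieces are at distance of order $\ell$ from each other, so $f$ has Lipschitz constant $C/\ell$ on their union. We extend its real and imaginary parts to the triangle by McShane's formula, $f(x)=\inf_y[f(y)+C|x-y|/\ell]$, which preserves this bound [21].

The resulting map $U$ differs locally from a rigid motion by a map with Lipschitz constant $C/\ell+C/\operatorname{dist}(x,\{y_\mu\})$. We take its pull-back, and within distance $R_*$ of each $y_\mu$ we insert the matching core of Lemma 3. For $R_*$ and then $\ell$ large, the whole network satisfies the length and angle bounds of that lemma. The fraction of non-hexagonal rings is $O(\ell^{-2})$.

The construction is measurable and commutes with translations. Products and factors of mixing processes are mixing, so the network is mixing. Rotating all inputs by an angle, and adding that angle to $\Theta$, preserves their joint law and rotates the network. The network is therefore isotropic.

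### D. Oxygen positions and configurational entropy

Choose $\delta'$ with $\max(0,\theta-108^\circ)<\delta'<\min(\delta,0.5^\circ)$, and scale the network by $2\cos(\delta'/2)$. For small $\eta$, every link has length between $\sigma_{\rm SiSi}$ and 2.

On each link we place an oxygen at unit distance from both ends. For the sides of a pentagon we place it outside the pentagon. For other links we choose the side by an independent coin, which preserves isotropy and mixing. The bridges are bent by $\delta'+o(1)$ as $\eta\to0$.

The O–Si–O angles facing a pentagon equal $108^\circ+\delta'>\theta$. All others are at least $109^\circ-\delta'-o(1)$, which exceeds $\theta$ for small $\eta$. Appendix C verifies the remaining hard-core constraints. All atoms are saturated, so we have an amorphous ground state.

To count topologies, fix all random inputs except the coins of $M$ Delaunay triangles. The map $U$ on the Delaunay edges does not depend on these coins. The hexagons crossed by the edges therefore form the same connected frame in all $2^M$ networks.

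An isomorphism of plane graphs that fixes the exterior must fix this frame. It then preserves the number of pentagons in each triangle, which determines the coins. The $2^M$ networks are thus topologically distinct, and the configurational entropy per silicon is at least $c\ell^{-2}$. This completes the proof of Theorem 2. ∎

## V. Discussion

*Crystalline domains and the amorphous ground state* – The states of Theorem 2 have exactly the energy of the crystal. They contain defect-free domains of size $\ell$, which can be as large as we wish, yet they have no long-range order. Large crystalline domains are therefore compatible with an amorphous ground state, and planarity with full bonding does not by itself force order. In this precise sense, the pictures of Refs. [4] and [5] can both hold.

*Growth of the correlation length* – Above the threshold, Theorem 1(b) shows that exponentially decaying correlations of bounded amplitude must have $\xi\ge cq^{-1/2}$ for small $q$. This holds for any preparation protocol, so the growth cannot stop at a nanometric scale as the bonds saturate. If $q$ vanishes faster than $T^2$, as it does for thermally activated defects, then $\xi$ must eventually outgrow the law $1/T$. Below the threshold, no such bound exists, even at $q=0$.

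*Relation to silica bilayers* – About 27% of the rings in the experimental samples are pentagons [5], so these samples do not satisfy the hypothesis of Theorem 1. The RHH-II potential is soft and distinguishes energetically between fully bonded networks, and our theorems do not identify its ground state. They suggest that the relevant quantity is the energy cost of a pentagon–heptagon pair, rather than the size of the domains.

*Open problems* – For $\delta>0.5^\circ$ we only bracket the threshold, and we do not decide the borderline case $\theta=\theta_c$. We do not determine which ground state is selected by vibrational entropy at positive temperature, nor do we treat the dynamics.

The lengths in our construction are far larger than in experiments, since Lemma 3 uses a radius exponential in $1/\eta$. The lattice orientation $\Theta$ decorrelates faster than exponentially (Appendix B). For general local observables, however, we prove decay to zero without a rate.

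## VI. Conclusions

We studied the ground states of a binary pair potential for two-dimensional silica, allowing all network topologies. When pentagons are forbidden, every ergodic ground state has long-range sixfold order, and the range of orientational order diverges as broken bonds disappear.

For nearly straight bridges, this condition is sharp. Once a pentagon fits, there are isotropic, mixing ground states with positive configurational entropy. Within this model, whether local order must become crystalline order is decided by a bond angle, with threshold $108^\circ+\delta$.

## Appendix A: Angles of the dislocated network

The dual triangle $P_0P_1H_0$ has angles $72^\circ$, $62^\circ+\beta$ and $46^\circ-\beta$. The same holds for its mirror image.

Every other triangle has one side of each nominal direction $0^\circ$, $60^\circ$, $120^\circ$. If their deviations are $d_0,d_1,d_2$, its angles are

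$$
60^\circ+d_1-d_0,\qquad60^\circ+d_2-d_1,\qquad60^\circ+d_0-d_2 .
$$

The mirror symmetry maps $(d_0,d_1,d_2)$ to $(-d_0,-d_2,-d_1)$. It therefore suffices to show that $d_0-d_2$ and $d_2-d_1$ are at most $11^\circ$, except at the corners of $P_0$.

*The difference $d_0-d_2$.* Table I gives $d_2>-9.75^\circ$ everywhere, which settles the case $d_0\le0$. If $d_0>0$, the triangle has a side on the right half of row 0 or row 1. Its $120^\circ$ side then lies on a line through some $P_k$ with $k\ge0$, so $d_2\ge5.5^\circ$. This gives $d_0-d_2\le11^\circ$ unless $d_0=18^\circ$. In that case the triangle lies below $P_0P_1$, and the angle is a corner of $P_0$.

*The difference $d_2-d_1$.* The bound is immediate if $d_2\le5.5^\circ$ and $d_1\ge-5.5^\circ$. By symmetry, it remains to treat $d_2>5.5^\circ$. The $120^\circ$ side then lies on $P_1H_0$ or on one of the rays below $P_0$ and $P_1$.

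One such triangle has its apex at $P_0$, and the angle in question is a corner of $P_0$. In all the others, the $60^\circ$ side lies on a line through some $P_k$ with $k\ge1$. Then $d_1>8.25^\circ$ and $d_2<16.75^\circ$, so $d_2-d_1<8.5^\circ$.

## Appendix B: Random inputs

*The point set.* Take independent homogeneous Poisson processes $\Pi_1,\Pi_2,\ldots$ of equal intensity. In round $n$, accept each point of $\Pi_n$ that is farther than $\ell$ from all other points of $\Pi_n$ and from all previously accepted points. The accepted set is $\ell$-separated.

If a location is farther than $\ell+s$ from the accepted points, with $s>0$, each round accepts a point within distance $s$ of it with a fixed positive probability. Hence, almost surely, every location ends up within distance $\ell$ of the set. The set is an isotropic factor of Poisson processes and is therefore mixing. Almost surely no four of its points lie on a circle.

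*The angle field.* Let $d(x)$ be the distance from $x$ to a Poisson process of unit intensity, and put $g(x)=2\pi e^{-\pi d(x)^2}$. This field is isotropic and mixing, has Lipschitz constant less than 10, and is uniformly distributed on $(0,2\pi)$ at each point.

With independent copies $g_j$, an independent uniform angle $\Theta_0$, and $L_j=10\cdot2^j\ell^2$, define

$$
\Theta(x)=\Theta_0+\sum_{j\ge1}\big[g_j(x/L_j)-g_j(0)\big]\pmod{2\pi}.
$$

The Lipschitz bound follows by summing over $j$. The invariances hold because the sum has stationary, isotropic increments and $\Theta_0$ is uniform.

It suffices to prove mixing for observables $F=\exp[i\sum_am_a\Theta(x_a)]$ and $G_s=\exp[i\sum_bm'_b\Theta(x'_b+s)]$ with integer coefficients, since these span a dense subspace of $L^2$. Put $m=\sum m_a$ and $m'=\sum m'_b$.

If $m+m'\ne0$, averaging over $\Theta_0$ gives $\langle FG_s\rangle=0=\langle F\rangle\langle G_0\rangle$. Otherwise $\langle FG_s\rangle$ is a product over $j$ of factors of modulus at most one. As $|s|\to\infty$, the $j$th factor tends to $\varphi_j\varphi'_j$, where $\varphi_j=\langle\exp[i\sum_am_ag(x_a/L_j)]\rangle$ and $\varphi'_j$ is defined likewise. There are two cases:

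- If $m=m'=0$, the $j$th factor is $1+O(2^{-j})$ uniformly in $s$. The product therefore tends to $\langle F\rangle\langle G_0\rangle$.
- If $m=-m'\ne0$, then $\varphi_j\to\langle e^{img(0)}\rangle=0$ as $j\to\infty$. The product therefore tends to $0=\langle F\rangle\langle G_0\rangle$.

Finally, the values of $g$ at two points a distance $s$ apart are determined by disjoint disks of radius $s/2$, unless one of the disks is empty. Using only the level $j=1$, we obtain for every integer $n\ne0$

$$
\big|\langle e^{in[\Theta(x)-\Theta(0)]}\rangle\big|\le4e^{-\pi|x|^2/4L_1^2}.
$$

## Appendix C: Hard-core constraints

Let $a$ be the infimum of the link lengths in the network of Sec. IV D. For small $\eta$ we have $a\ge\sigma_{\rm SiSi}$ and $a>1.99$, and all ring angles lie between $107^\circ$ and $146^\circ$.

Let $d_*$ be the infimum of the distances between a silicon and a link that does not contain it. It is positive, because the convex rings around each silicon cover a disk of fixed radius. The distance between two disjoint segments is attained at an endpoint, so disjoint links are also at least $d_*$ apart.

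We claim that $d_*\ge a$. Otherwise, choose a silicon $v$ and a point $p$ on a link $e$ not containing $v$, with $|p-v|<\min(a,d_*/\sin73^\circ)$. Some link $e'$ at $v$ makes an angle of at most $73^\circ$ with $p-v$, so it passes closer than $d_*$ to $p$. The links $e$ and $e'$ must then share an endpoint. Their angle there is obtuse, which gives $|p-v|\ge a$, a contradiction.

All silicons are therefore at least $\sigma_{\rm SiSi}$ apart. Each oxygen lies within $0.01$ of its link. Non-bonded Si–O pairs, and oxygens on disjoint links, are thus more than $1.97$ apart, which exceeds both 1 and $\sigma_{\rm OO}$. Oxygens on adjacent links were treated in Sec. IV D.
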